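\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mi}{m_{\mathrm{in}}}
\newcommand{\mo}{m_{\mathrm{out}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title{Ergodic Mean Field Games with repulsive couplings: sharpness of the Sobolev exponent and nonexistence in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider viscous ergodic Mean Field Games with Neumann conditions and a local coupling $f(x,m)$ which is bounded from below and grows at most like $m^{q-1}$. For the Hamiltonian $|p|^2$, classical solutions are known to exist for all $q$. We prove that this fails for \emph{every} Hamiltonian of growth $\gamma>2$ in every dimension $N\ge2$, and for \emph{every} Hamiltonian of growth $\gamma<2$ if $N>\gamma'+1$, even when $f$ is smooth and strictly increasing in $m$. In the second case we find the exact threshold: the system is solvable for all such couplings, with no smallness condition, if and only if $q$ does not exceed the Sobolev critical exponent $N/(N-\gamma')$. We also construct couplings $a(x)m^{q-1}$ whose convex energy has an unbounded minimizer.
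\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 35B33, 35B65, 35J47, 49N80}

\section{Introduction}

This paper is concerned with the solvability of the ergodic Mean Field Games system
\begin{equation}\label{e:sys}
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=f(x,m) & \text{in }\Omega\\
-\Delta m-\dive(m\nabla H(\nabla u))=0 & \text{in }\Omega\\
\partial_n u=0,\quad \partial_n m+m\nabla H(\nabla u)\cdot n=0 & \text{on }\partial\Omega\\
\int_\Omega m=1,\quad \int_\Omega u=0,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain of class $C^3$. The Hamiltonian $H\in C^1(\R^N)$ is convex and satisfies
\begin{equation}\label{e:H}
\begin{gathered}
C_H^{-1}|p|^\gamma-K_H\le H(p)\le C_H|p|^\gamma+K_H,\\
\nabla H(p)\cdot p-H(p)\ge C_H^{-1}|p|^\gamma-K_H,\qquad
|\nabla H(p)|^{\gamma'}\le C_H|p|^\gamma+K_H,
\end{gathered}
\end{equation}
with $\gamma>1$, $\gamma'=\gamma/(\gamma-1)$, $C_H\ge1$ and $K_H\ge0$. The coupling is locally Lipschitz on $\overline\Omega\times[0,\infty)$ and repulsive, in the weak sense that
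\begin{equation}\label{e:f}
-K_f\le f(x,m)\le C_f\,m^{q-1}+K_f
\end{equation}
for some $q>1$ and $C_f,K_f>0$. By a solution we mean a triple with $u\in C^2(\overline\Omega)$, $\lambda\in\R$ and $0<m\in W^{1,p}(\Omega)$ for all $p<\infty$, the equation for $m$ being understood weakly.

\medskip

Mean Field Games (MFG) originate in the work of Lasry and Lions \cite{LL07} and of Huang, Malham\'e and Caines \cite{HMC}. In \eqref{e:sys}, $m$ is the equilibrium distribution of a continuum of agents, each of whom steers a reflected diffusion so as to minimize a long run average cost. When $f$ increases with $m$ the agents avoid each other. This is the monotone regime, in which equilibria are unique and concentration is not expected.

The Hamiltonian $H(p)=|p|^2$ supports this expectation. In that case $\phi=\sqrt m$ solves $-\Delta\phi=(\lambda-f)\phi$. The lower bound on $f$ then gives an $L^\infty$ bound on $m$, and solutions exist however fast $f$ grows (see \cite{CLLP}, where the evolutive problem is treated). For other Hamiltonians, the known results involve the Sobolev critical exponent
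\[
q_c=1+\frac{\gamma'}{N-\gamma'} .
\]
Improving on \cite{PV}, Cirant \cite{C16} proved existence on the torus for couplings $V(x)+f(m)$ bounded from below when $q<q_c$, and for all $q$ when $N\le\gamma'$. Accordingly, \emph{we assume $N>\gamma'$ throughout}. In view of the quadratic case, he remarked that $q_c$ did not seem optimal for repulsive couplings. Cirant, Cosenza and Verzini \cite{CCV} studied \eqref{e:sys} for general $f(x,m)$ of either sign, and reached $q=q_c$ under smallness conditions on $C_f,K_f,K_H$. They point out that existence for all $q>1$ is unknown, and that a restriction on $q$ may or may not be an artefact of the method. For the coupling $m^{q-1}$ one can differentiate the system and use maximal regularity \cite{CG,CV}. This gives the range $q-1<\gamma'/(N-2-\gamma')$ of Goffi and Pediconi \cite{GP}. We refer to \cite{Kong} for the endpoint of maximal regularity and to \cite{Goffi} for a recent survey. The nonexistence result in \cite{C16} concerns attractive couplings on $\R^N$.

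We show that a restriction on $q$ is unavoidable also for monotone couplings. This happens in each of the two cases
\begin{equation}\label{e:cases}
\text{(A)}\quad \gamma<2,\ \ N>\gamma'+1,\ \ k_*:=N-\gamma';
\qquad\quad
\text{(B)}\quad \gamma>2,\ \ N\ge2,\ \ k_*:=N-2+\sigma_1,
\end{equation}
where $\sigma_1=\sigma_1(N,\gamma,C_H)>0$ is found in Section \ref{s:super}. Our main theorem is the following.

\begin{theorem}\label{t:main}
Let $H$ be any Hamiltonian satisfying \eqref{e:H}.
\begin{enumerate}
\item If $q\le q_c$, then \eqref{e:sys} has a solution for every $f$ satisfying \eqref{e:f}. If $\gamma>2$, the same holds for $q<1+\gamma'/(N-\gamma'-\sigma_0)$, for some $\sigma_0=\sigma_0(N,\gamma,C_H,\Omega)\in(0,N-\gamma')$.
\item In cases {\rm(A)} and {\rm(B)}, let $q>1+\gamma'/k_*$. Then there is $f\in C^\infty(\overline\Omega\times[0,\infty))$ satisfying \eqref{e:f}, $f\ge0$ and $\partial_mf>0$, such that \eqref{e:sys} has no solution. The same is true of every coupling $\tilde f$ with $\sup|\tilde f-f|\le1$.
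\end{enumerate}
In particular, in case {\rm(A)} the system is solvable for all couplings satisfying \eqref{e:f} if and only if $q\le q_c$.
\end{theorem}

The Hamiltonian is given in advance, so the theorem applies to the standard choices $|p|^\gamma$ and $(1+|p|^2)^{\gamma/2}$. For example, in a planar domain and with $H(p)=|p|^\gamma$, existence for all $q$ holds when $\gamma=2$ and fails for each $\gamma>2$.

The nonexistence is caused by concentration of the density. To describe it, let $L$ be the Legendre transform of $H$, and take the model coupling $f=a(x)m^{q-1}$ with $a\ge0$. Then \eqref{e:sys} is the optimality system of the convex energy (see \cite{CCV,MS})
\[
\mathcal E(m,w)=\int_\Omega mL\Big(-\frac wm\Big)+\frac{a(x)}q\,m^q\,dx .
\]
It is defined on the set $\mathcal K$ of pairs $(m,w)\in W^{1,1}(\Omega)\times L^1(\Omega;\R^N)$ such that $m\ge0$, $\int m=1$ and $\int(\nabla m-w)\cdot\nabla\phi=0$ for all $\phi\in C^1(\overline\Omega)$. Where $m=0$, the first integrand is $0$ if $w=0$ and $+\infty$ otherwise.

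\begin{theorem}\label{t:model}
Let $H$ satisfy \eqref{e:H}. In cases {\rm(A)} and {\rm(B)}, let $0<k<k_*$ and $\vartheta:=k(q-1)-\gamma'\ge0$. There are $x_*\in\Omega$ and $a\in C(\overline\Omega\setminus\{x_*\})$ such that $\mathcal E$ attains its minimum on $\mathcal K$, all minimizers have the same density $m$, and
\[
a(x)\asymp|x-x_*|^{\vartheta},\qquad m(x)\asymp|x-x_*|^{-k}.
\]
If $\Omega$ is smooth and $H(p)=|p|^\gamma$ with $\gamma\in\{4,6,\dots\}$, then $a\in C^j(\overline\Omega)$ for every integer $0\le j<\vartheta$.
\end{theorem}

Taking $\vartheta=0$, we obtain unbounded minimizers in the whole range of Theorem \ref{t:main}(2), with $a$ between two positive constants. Taking $q$ large, we obtain them in the plane, for $H(p)=|p|^4$ and a coefficient $a$ with any prescribed finite number of derivatives.

\smallskip

Both theorems rest on one construction. We design a nonnegative running cost which multiplies the invariant density of the optimal diffusion, near a chosen point, by a power of the ratio of two scales. Rescaled copies of this cost are then nested, and each is switched on by the density produced by the previous one.

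For $\gamma<2$ the cost forms the wall of a thin tube around a tree, which has about $s^{-d}$ leaves of size $s$. If $d<N-\gamma'$, the tube is almost invisible from outside. Agents diffuse to the leaves and cross the wall by chance, and then all of them head for the only opening. For $\gamma>2$ we use a layer of width $\omega$ carrying the cost $\omega^{-\gamma}$. The price of crossing it stays bounded as $\omega\to0$, while the probability of crossing it against the drift vanishes. The layer is thus a one-way valve, through which escaping agents are sent back to the same point many times. Both mechanisms break down at $\gamma=2$.

Costly walls act much like the state constraints of Lasry and Lions \cite{LL89}, and the cloud of leaves is reminiscent of the crushed ice problem \cite{RT}. The existence proof for $\gamma>2$ uses Widman's hole-filling \cite{W}.

\medskip

Some questions are not settled here. We do not determine the threshold when $\gamma<2$ and $\gamma'<N\le\gamma'+1$, nor for general Hamiltonians with $\gamma=2$, and for $\gamma>2$ we only enclose it between two exponents. Moreover, our couplings depend on $x$ in an essential way. The theorems therefore do not decide the case $f=m^{q-1}$ \cite[Open problem 3.3]{Goffi}, although they show that it cannot be solved using only growth and monotonicity.

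\bigskip

\textbf{Notations.} We set
\[
\beta=2-\gamma',\qquad D=N-\gamma',\qquad \frac1{p_c}=\frac1{q_c}+\frac1N=\frac1{\gamma'}+\frac1{\gamma q_c}<1 .
\]
Thus $\beta$ has the sign of $\gamma-2$, and $q_c=N/D$. We write $A\asymp B$ if $A/B$ lies between two positive constants. The constants $c,C>0$ change from one occurrence to the next, and subscripts indicate additional dependences.

\section{Preliminaries}

\subsection{Hamilton-Jacobi equations}

To a solution of
\begin{equation}\label{e:hj}
-\Delta u+H(\nabla u)=g
\end{equation}
we associate $b=\nabla H(\nabla u)$ and the operator $\Lc=\Delta-b\cdot\nabla$. By \eqref{e:H},
\begin{equation}\label{e:Lu}
\Lc u=-g-\big(b\cdot\nabla u-H(\nabla u)\big)\le-g-C_H^{-1}|\nabla u|^\gamma+K_H .
\end{equation}
\emph{Rescaling by $r$ around $x_0$} means passing to
\[
r^{-\beta}u(x_0+rx),\qquad r^{\gamma'}g(x_0+rx),\qquad r\,b(x_0+rx),\qquad r^{\gamma'}H(r^{1-\gamma'}p).
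\]
This preserves \eqref{e:hj} and the Fokker-Planck equation. It also preserves \eqref{e:H}, with the same $C_H$ and with $r^{\gamma'}K_H$ in place of $K_H$.

The next estimate goes back to \cite{Lions,LL89}. We include a proof by the doubling method \cite{PQS}, since we need its scale invariant form up to the boundary.

\begin{lemma}\label{l:grad}
If $u\in C^2(B_r(x))$ solves \eqref{e:hj}, then
\[
|\nabla u(x)|^\gamma+|b(x)|^{\gamma'}\le C\Big(r^{-\gamma'}+\sup_{B_r(x)}|g|+K_H\Big),\qquad C=C(N,\gamma,C_H).
\]
If $x\in\overline\Omega$, $r\le1$ and $\partial_nu=0$ on $\partial\Omega$, the same holds for solutions in $B_r(x)\cap\overline\Omega$, with $C$ depending also on $\Omega$.
\end{lemma}

\begin{proof}
It suffices to bound $\nabla u$. Suppose the bound fails along a sequence, with constants tending to infinity. Let $y$ maximize $(r/2-|y-x|)|\nabla u(y)|^{\gamma-1}$, and rescale by $|\nabla u(y)|^{1-\gamma}$ around $y$. The rescaled gradients are bounded on balls whose radii diverge, while the rescaled $g$ and $K_H$ tend to zero. By $W^{2,p}$ estimates we obtain in the limit a solution of $\Delta v=H_\infty(\nabla v)$ with bounded gradient and $|\nabla v(0)|=1$. Here $H_\infty$ is locally Lipschitz and $H_\infty(p)\asymp|p|^\gamma$. The domain is either $\R^N$ or a half-space with Neumann condition. In the latter case we extend $v$ evenly.

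Let $w=\partial_ev$, where the unit vector $e$ is tangential in the half-space case. Then $|\Delta w|\le C|\nabla w|$ a.e.\ in $\R^N$. If $S=\sup w>0$, Harnack's inequality for $S-w$ gives arbitrarily large balls on which $w\ge S/2$, and hence $\Delta v\ge cS^\gamma$. By the divergence theorem this contradicts the boundedness of $\nabla v$. Using $\pm e$, we get $w\equiv0$. In the half-space case $v$ then depends only on the normal variable, with $|v''|\le C|v'|$ and $v'=0$ on the boundary. So $\nabla v\equiv0$ in both cases, a contradiction.
\end{proof}

\begin{lemma}\label{l:wall}
If $u$ solves \eqref{e:hj} and $g\ge S^\gamma\ge r^{-\gamma'}+2K_H$ in $\overline B_r(x)$, then $u(x)\ge\min_{\partial B_r(x)}u+cSr$, with $c=c(N,\gamma,C_H)$.
\end{lemma}

\begin{proof}
Let $\phi(y)=cS(r^2-|y-x|^2)/r$. Since $1/r\le S^{\gamma-1}$, for small $c$ we have $-\Delta\phi+H(\nabla\phi)<S^\gamma$. Hence $u-\phi$ has no interior minimum.
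\end{proof}

\subsection{Fokker-Planck equations}

We use the following classical facts.

\begin{itemize}
\item[(i)] If $f=f(x)$ is H\"older continuous, \eqref{e:sys} has a unique solution \cite[Theorems 2.3 and 2.7]{CCV}. By uniqueness and compactness it depends continuously on $f$. By Schauder's theorem, \eqref{e:sys} is then solvable for every bounded, locally Lipschitz $f(x,m)$.
\item[(ii)] If $r|b|\le\Lambda$ in $B_{2r}$, then Harnack's inequality holds in $B_r$, with a constant depending on $\Lambda$, for positive solutions of $\Lc\psi=0$ and of $\Delta m+\dive(mb)=0$ \cite{GT}. For $m$ it holds up to $\partial\Omega$ under the boundary condition in \eqref{e:sys}.
\item[(iii)] The gradient of the Neumann Green function of $\Omega$ is bounded by $C|x-y|^{1-N}$. Hence solutions of \eqref{e:sys} satisfy
\begin{equation}\label{e:green}
m(x)\le C+C\int_\Omega|x-y|^{1-N}m(y)|b(y)|\,dy .
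\end{equation}
\item[(iv)] There is $\nu>1$ such that, for $x_0\in\overline\Omega$ and small $r$, one can find $\zeta\in C^2(\overline\Omega;[0,1])$ with $\partial_n\zeta=0$, $\zeta=1$ in $B_r(x_0)$, $\zeta=0$ outside $B_{\nu r}(x_0)$, and $r|\nabla\zeta|+r^2|\Delta\zeta|\le C$. Near $\partial\Omega$, take a product cutoff in normal coordinates.
\end{itemize}
Note that $\int_\Omega m\,\Lc\phi=0$ whenever $\partial_n\phi=0$.

\begin{lemma}\label{l:energy}
Let $(u,\lambda,m)$ solve \eqref{e:sys}. Assume either \eqref{e:f}, or that $f\ge-K_f$ and $\int_\Omega f(x,m)\le K_f$. Then
\[
|\lambda|+\|m\|_{q_c}+\|mb\|_{p_c}\le C,\qquad
\|mb\|_{L^{p_c}(E)}\le C\Big(\int_Em|b|^{\gamma'}\Big)^{1/\gamma'}\quad\text{for }E\subset\Omega,
\]
where $C$ depends only on $\Omega$ and on the constants in the assumptions.
\end{lemma}

\begin{proof}
Integrating the first equation, and using $\int m\Lc u=0$ together with \eqref{e:Lu}, we find
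\[
\lambda|\Omega|\le\int_\Omega f+K_H|\Omega|,\qquad
\int_\Omega m\big(f+C_H^{-1}|\nabla u|^\gamma\big)\le\lambda+K_H .
\]
Under \eqref{e:f} we have $f\le C+\frac12|\Omega|\,m(f+K_f)$. In both cases it follows that $|\lambda|+\int m|b|^{\gamma'}\le C$. H\"older's inequality gives $\|mb\|_{L^{p_c}(E)}\le(\int_Em|b|^{\gamma'})^{1/\gamma'}\|m\|_{q_c}^{1/\gamma}$. Finally, \eqref{e:green} and the Hardy-Littlewood-Sobolev inequality give $\|m\|_{q_c}\le C+C\|mb\|_{p_c}\le C+C\|m\|_{q_c}^{1/\gamma}$.
\end{proof}

\section{Existence of a solution}

We prove bounds on $\|m\|_\infty$ which depend on $f$ only through the constants in \eqref{e:f}. They imply Theorem \ref{t:main}(1). Indeed, the truncated coupling $f(x,\min\{m,M\})$ satisfies \eqref{e:f} and admits a solution by (i), and for large $M$ the truncation is inactive. In this section all balls are intersected with $\overline\Omega$.

\subsection{The critical exponent}

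\begin{proposition}
If \eqref{e:f} holds with $q\le q_c$, then solutions of \eqref{e:sys} satisfy $\|m\|_\infty\le C$.
\end{proposition}

\begin{proof}
We may assume $q=q_c$, so that $|f|\le C(1+m^{\gamma'/D})$.

\emph{Step 1. There is $\eta_0>0$ such that, for $x\in\overline\Omega$ and $r\le1$,}
\begin{equation}\label{e:epsreg}
\|mb\|_{L^{p_c}(B_r(x))}\le\eta_0\quad\Longrightarrow\quad m(x)\le Cr^{-D}.
\end{equation}
Suppose $m(x)\ge(4/r)^D$. Let $y$ maximize $(r/2-|y-x|)^Dm(y)$ on $\overline B_{r/2}(x)$, and set $M=m(y)\ge m(x)$ and $\delta=M^{-1/D}$. Then $2\delta\le r/2-|y-x|$, so $m\le2^DM$ in $B_\delta(y)$. By Lemma \ref{l:grad}, $|b|\le C/\delta$ in $B_{\delta/2}(y)$. For $t<1/2$ we split the integral in \eqref{e:green} at the distances $t\delta$ and $r/2$ from $y$, and use H\"older's inequality in the two outer parts:
\[
M\le C+CtM+Ct^{-D}\eta_0M+Cr^{-D}.
\]
Choosing first $t$ and then $\eta_0$ small, we obtain \eqref{e:epsreg}.

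\emph{Step 2.} Fix $x_0\in\overline\Omega$ and a small $\eta\le\eta_0$, and let $A_r=B_{3\nu r}(x_0)\setminus B_{r/8}(x_0)$. Applying Lemma \ref{l:energy} and the pigeonhole principle to disjoint annuli, we find $r\in[r_\eta,\eta]$ with
\[
\|m\|_{L^{q_c}(A_r)}+\|mb\|_{L^{p_c}(A_r)}\le\eta ,
\]
where $r_\eta>0$ is independent of $x_0$ and of the solution. By \eqref{e:epsreg} and Lemma \ref{l:grad}, we have $|\nabla u|\le Cr^{\beta-1}$ and $|b|\le C/r$ for $r/2\le|x-x_0|\le2\nu r$. Since $N\ge2$, there is a constant $\bar u$ with $|u-\bar u|\le Cr^\beta$ for $r\le|x-x_0|\le\nu r$. With $\zeta$ as in (iv), the identity $\int m\Lc(\zeta(u-\bar u))=0$ and \eqref{e:Lu} yield
\[
\int_{B_r(x_0)}m|b|^{\gamma'}\le C\int_{B_{\nu r}(x_0)}m+Cr^{-\gamma'}\int_{A_r}m
\le Cr^{\gamma'}+C\|m\|_{L^{q_c}(A_r)}\le C\eta .
\]
For small $\eta$, Lemma \ref{l:energy} and \eqref{e:epsreg} now give $m(x_0)\le Cr_\eta^{-D}$.
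\end{proof}

\subsection{Beyond the critical exponent}

\begin{proposition}
Let $\gamma>2$. There is $\sigma_0=\sigma_0(N,\gamma,C_H,\Omega)\in(0,D)$ such that, if \eqref{e:f} holds with $(q-1)(D-\sigma_0)<\gamma'$, then $\|m\|_\infty$ is bounded a priori.
\end{proposition}

\begin{proof}
Here $c,C$ depend only on $N,\gamma,C_H,\Omega$, while $c',C'$ may depend on all the constants in \eqref{e:H} and \eqref{e:f}. Let $M=m(x_0)=\max m$ be large, and set
\[
\delta=M^{-(q-1)/\gamma'},\qquad\rho=(|x-x_0|^2+\delta^2)^{1/2},\qquad e=\rho^{-\gamma'}+|\nabla u|^\gamma+|f| .
\]
Let $\phi$ solve $\Delta\phi=\rho^{-\gamma'}-|\Omega|^{-1}\int_\Omega\rho^{-\gamma'}$, with $\partial_n\phi=0$ and $\phi(x_0)=0$. By (iii), $|\nabla\phi|\le C\rho^{1-\gamma'}$. Consider
\[
v=\eta\phi-u+u(x_0)+\delta^\beta .
\]
For small $\eta=\eta(N,\gamma,C_H,\Omega)$, \eqref{e:Lu} and Young's inequality give $ce-C'\le\Lc v\le Ce+C'$. Since $\int m\Lc v=0$, we get $\int me\le C'$. There is also $r_*=c'$ such that, if $\delta\le r_*$, then
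\[
ce\le\Lc v\le Ce,\qquad|\nabla v|^\gamma+|b|^{\gamma'}\le Ce\qquad\text{in }B_{r_*}(x_0).
\]

For $\delta\le r\le r_*/\nu$, let $E_r=B_r(x_0)\cap\{0<v<r^\beta\}$. We test the equation for $m$ with $\zeta\,v^+\chi(v/r^\beta)$, where $\zeta$ is as in (iv) and $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[\nu^\beta,\infty)$. The convex corner of $v^+$ contributes a term of favourable sign. In $B_{\nu r}(x_0)$ we have $r^{-\gamma'}\le Ce$. As $\beta=\gamma'(1-2/\gamma)>0$, this implies
\[
r^{-\beta}|\nabla v|^2+r^{-1}|\nabla v|+r^{\beta-2}+r^{\beta-1}|b|\le Ce .
\]
Therefore $\int_{E_r}me\le C\int_{E_{\nu r}\setminus E_r}me$. Filling the hole and iterating, we obtain $\int_{E_r}me\le C'r^{\sigma_0}$, where $\sigma_0\in(0,D)$ depends only on $C,\nu,D$.

By Lemma \ref{l:grad}, $|\nabla v|\le C'\delta^{\beta-1}$ and $|b|\le C'/\delta$ in $\Omega$. Hence in $B_{c'\delta}(x_0)$ we have $0<v<2\delta^\beta$ and, by (ii), $m\ge c'M$. Taking $r=2^{1/\beta}\delta$ gives $M\delta^{D-\sigma_0}\le C'$, which bounds $M$.
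\end{proof}

\section{Amplification of the density}

This section contains the main construction. The constants $c,C$ depend only on $N,\gamma,C_H$ and $k$. It is important below that no upper bound on $g$ is required in $B_\delta(z)$, because the later copies of the construction will be placed there.

\begin{proposition}\label{p:amp}
In cases {\rm(A)} and {\rm(B)}, let $0<k<k_*$. There exist $R,\delta,\eps>0$, a point $z$ with $B_{4\delta}(z)\subset B_{R/8}$, and $0\le G\in C_c^\infty(B_R\setminus\overline B_{4\delta}(z))$ with the following property. Let $H$ satisfy \eqref{e:H} with $K_H\le\eps$, let $u\in C^2(B_{4R})$ solve \eqref{e:hj} with
\begin{equation}\label{e:adm}
g\ge G-\eps\ \text{ in }B_{4R},\qquad g\le G+\eps\ \text{ in }B_{4R}\setminus B_\delta(z),
\end{equation}
and let $m>0$ solve $\Delta m+\dive(mb)=0$ in $B_{4R}$. Then
\[
\mi\ge(R/\delta)^k\,\mo,\qquad\text{where}\quad\mi:=\min_{\partial B_{2\delta}(z)}m,\quad\mo:=\min_{\partial B_{2R}}m .
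\]
\end{proposition}

\subsection{Hitting probabilities}

Let $X$ be the diffusion $dX=-b(X)\,dt+\sqrt2\,dB$, whose generator is $\Lc$. Let $\psi(x)$ be the probability that $X$, started at $x$, hits $\overline B_{2\delta}(z)$ before $\partial B_{3R}$. Then $\Lc\psi=0$ between the two spheres.

\begin{lemma}\label{l:flux}
If $\eps\le R^{-\gamma'}$, then
\[
\frac{\mi}{\mo}\ge c\Big(\frac R\delta\Big)^{N-2}\frac{\min_{\partial B_{2R}}\psi}{\max_{\partial B_{3\delta}(z)}(1-\psi)} .
\]
\end{lemma}

\begin{proof}
Extend $\psi$ by zero outside $B_{3R}$, use it as a test function for $m$, and integrate by parts between the spheres. This gives $\int_{\partial B_{3R}}m|\nabla\psi|=\int_{\partial B_{2\delta}(z)}m|\nabla\psi|$. By Lemma \ref{l:grad}, $|b|\le C/R$ for $\frac32R\le|x|\le\frac72R$, and $|b|\le C/\delta$ for $\frac32\delta\le|x-z|\le\frac72\delta$. Radial barriers then give
\[
|\nabla\psi|\ge\frac cR\min_{\partial B_{2R}}\psi\ \text{ on }\partial B_{3R},\qquad
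|\nabla\psi|\le\frac C\delta\max_{\partial B_{3\delta}(z)}(1-\psi)\ \text{ on }\partial B_{2\delta}(z).
\]
We conclude by Harnack's inequality for $m$ in the two annuli.
\end{proof}

We estimate $\psi$ with two tools. The first is a consequence of (ii). Suppose that $|b|\le\Lambda/r$ in the $r$-neighbourhood of a curve of length at most $\Lambda r$ issuing from $x$. Then, with probability at least $c_\Lambda$, the process comes within $r/2$ of the endpoint before leaving that neighbourhood. We say that $X$ \emph{follows the curve}.

The second is It\^o's formula. By \eqref{e:Lu} and \eqref{e:adm}, $\Lc u\le-G-c|b|^{\gamma'}+3\eps$. Hence, if $\tau$ is the exit time from an open subset of $B_{3R}\setminus\overline B_{2\delta}(z)$,
\begin{equation}\label{e:ito}
\E_xu(X_\tau)+\E_x\int_0^\tau\big(G+c|b|^{\gamma'}\big)(X_t)\,dt\le u(x)+3\eps\,\E_x\tau .
\end{equation}
In that region $b$, and therefore $\E_x\tau$, is bounded in terms of $G,\delta,R$ only. \emph{We always choose $\eps$ last}, so small that the terms containing it are absorbed by the others.

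\subsection{The subquadratic case: a tree of tubes}

Assume (A), so that $\beta<0$ and $1<D<N-2$. Fix $d=(k+D)/2$. We choose, in this order, a small $\ell$, a small $\omega$, a large $A$ and a large integer $J$.

\medskip

\emph{The tree.} Write $x=(x_1,x',x_N)$ with $x'\in\R^{N-2}$, and call $x_1$ the height. Let $h=\ell^{d/(N-2)}$ and $\Xi=\{\xi\in h\mathbb Z^{N-2}:|\xi|\le1\}$, so that $\#\Xi\asymp\ell^{-d}$. For small $\ell$ we have $h\ge20\ell$ and $\ell^D\#\Xi\le1/2$. The nodes of generation $j\in\{0,\dots,J\}$ are the points
\[
y=\Big(\ell^j,\ \sum_{i<j}\ell^i\xi_i,\ 0\Big),\qquad\xi_i\in\Xi .
\]
The children of $y$ are obtained by adding one more $\xi_j$. Let $T\subset B_3\cap\{x_N=0\}$ be the union of the segments joining each node to its children. Along each segment, the height changes by at least half of the arc length. The subtrees issuing from two children of a node of generation $i$ are at least $10\ell^{i+1}$ apart in the variable $x'$. The leaves are the nodes of height $s:=\ell^J$. To each node $y$ we attach the ball $Q_y=\overline B_{y_1/4}(y+y_1e_N)$.

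The function
\[
W(x)=\int_Ty_1^{D-1}|x-y|^{2-N}\,d\mathcal H^1(y)
\]
is superharmonic in $\R^N$ and harmonic off $T$. We claim that
\begin{align}
W(x)&\ge c\,(y_1+t)^{D-1}t^{3-N}&&\text{if }y\in T,\ t=|x-y|\le1/4,\label{e:W1}\\
W&\le C_\ell\,\ell^{j\beta}\ \text{ on }Q_y&&\text{if $y$ is a node of generation $j$.}\label{e:W2}
\end{align}
For \eqref{e:W1}, move from $y$ towards the root if $y_1\le1/2$, and downwards otherwise. In both cases one finds an arc of length $t/2$, within distance $t$ of $y$, on which the height is at least $(y_1+t)/5$.

For \eqref{e:W2}, let $T_i$, $i\le j$, be the subtree issuing from the ancestor of $y$ of generation $i$, and let $T_{j+1}=\emptyset$. Then $\int_{T_i}y_1^{D-1}d\mathcal H^1\le C_\ell\ell^{iD}$. The set $T_i\setminus T_{i+1}$ has distance at least $\ell^{i+1}/2$ from $Q_y$: use the coordinate $x_N$ if $i\ge j-1$, and the coordinates $x_1,x'$ otherwise. Hence $W\le C_\ell\sum_{i\le j}\ell^{i(D+2-N)}$ on $Q_y$, and $D+2-N=\beta<0$.

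\medskip

\emph{The cost.} Let $z$ be one of the leaves, and set
\[
R=1/\omega,\qquad\delta=\omega s,\qquad\rho(x)=\min_{y\in T}\frac{|x-y|}{y_1}.
\]
The function $\rho$ is $s^{-1}$-Lipschitz. Take a smooth $G$ with $0\le G\le A^\gamma s^{-\gamma'}$ and
\[
\supp G\subset\{\omega<\rho<5\omega\}\setminus\overline B_{s/2}(z),\qquad
G=A^\gamma s^{-\gamma'}\ \text{ on }\{2\omega\le\rho\le4\omega\}\setminus B_{3s/4}(z).
\]

\begin{proof}[Proof of Proposition \ref{p:amp} in case {\rm(A)}]
Normalize $u$ so that $\min_{\overline B_{2R}}u=0$.

\emph{Step 1: the value function outside the tube.} Since $g\ge-\eps$, the function $u-2\eps|x|^2$ has no interior minimum in $B_{2R}$. By Lemma \ref{l:grad}, the oscillation of $u$ on $\partial B_{2R}$ is at most $CR^\beta$. Hence $u\le CR^\beta$ on $\partial B_{2R}$.

Let $x\in B_{2R}$ with $\rho(x)\ge10\omega$, and let $x_t=x\pm te_N$ move away from $\{x_N=0\}$. For $y\in T$ we have $|x_t-y|\ge\max\{|x-y|,t\}\ge10\omega y_1$. So $x_t$ has distance at least $\frac12\max\{\dist(x,T),t\}$ from the set $\{\rho\le5\omega\}$, outside which $|g|\le\eps$. We integrate the bound of Lemma \ref{l:grad} along the ray, up to $\partial B_{2R}$. Since $\gamma'>2$, we get
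\begin{equation}\label{e:ext}
u(x)\le C\dist(x,T)^\beta\qquad\text{in }B_{2R}\cap\{\rho\ge10\omega\}.
\end{equation}
If $\rho(x)=10\omega$, pick $y\in T$ with $|x-y|=10\omega y_1$. The point of $T$ nearest to $x$ has height at least $y_1/2$, so $\dist(x,T)\ge5\omega y_1$. By \eqref{e:ext} and \eqref{e:W1}, $u(x)\le C(\omega y_1)^\beta\le C\omega^{D-1}W(x)$. As $\Delta u\ge-2\eps$ in $\{\rho>10\omega\}$, the maximum principle gives
\begin{equation}\label{e:small}
0\le u\le C\omega^{D-1}W+C\omega^{-\beta}\qquad\text{in }B_{2R}\cap\{\rho\ge10\omega\}.
\end{equation}
Both powers of $\omega$ are positive, and $C$ is independent of $A$ and $J$.

\emph{Step 2: from a node to its children.} Let $y$ be a node of generation $j<J$, and denote its children by $\hat y$. We first consider the process without drift, started in $Q_y$. Set
\[
U(x)=\sum_{\hat y}\Big(\frac{\ell^{j+1}}{|x-\hat y-\ell^{j+1}e_N|}\Big)^{N-2}.
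\]
Then $U\ge(\ell/2)^{N-2}\#\Xi$ on $Q_y$, and $U\le(\ell/4)^{N-2}\#\Xi$ on $\partial B_{6\ell^j}(y)$. On each $\partial Q_{\hat y}$ we have $U\le4^{N-2}+C\ell^{N-2-d}\log(1/h)\le C$. Since $U$ is harmonic between these spheres, the driftless process hits $\bigcup Q_{\hat y}$ before leaving $B_{6\ell^j}(y)$ with probability at least $4\mathsf p$, where $\mathsf p=c\ell^{N-2-d}$. We fix $\ell$ so small that $\mathsf p\ge2\ell^{N-2-k}$.

By \eqref{e:W2} and superharmonicity, there is $\Lambda=\Lambda_\ell$ such that this process enters $\{W>\Lambda\ell^{j\beta}\}$ with probability at most $\mathsf p$. There is also $t_\ell$ such that it stays in $B_{6\ell^j}(y)$ beyond the time $t_\ell\ell^{2j}$ with probability at most $\mathsf p$. So, with probability at least $2\mathsf p$, it hits $\bigcup Q_{\hat y}$ before that time and without leaving
\[
Z=B_{6\ell^j}(y)\cap\{W\le\Lambda\ell^{j\beta}\}.
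\]

We now show that the drift is small on $Z$. Let $x\in Z$. By \eqref{e:W1}, $\dist(x,T)\ge4\eta\ell^j$ for some small $\eta=\eta_\ell$. In $B_{2\eta\ell^j}(x)$ we then have $W\le2^N\Lambda\ell^{j\beta}$. The height there is at most $8\ell^j$, so also $\rho\ge\eta/8\ge10\omega$ for small $\omega$. Rescale by $\ell^j$ around $x$. In $B_\eta$, the rescaled $u$ has bounded Laplacian by Lemma \ref{l:grad}, and it tends uniformly to zero as $\omega\to0$ by \eqref{e:small}. By interpolation,
\[
\sup_Z\ell^j|b|\to0\quad\text{as }\omega\to0,\qquad\text{uniformly in }y,j,J,A .
\]
By Girsanov's theorem, we can fix $\omega$ so that $X$ also hits $\bigcup Q_{\hat y}$ without leaving $Z$, with probability at least $\mathsf p$. Consequently
\begin{equation}\label{e:gen}
\min_{Q_y}\psi\ge2\ell^{N-2-k}\min_{\hat y}\min_{Q_{\hat y}}\psi .
\end{equation}

\emph{Step 3: from a leaf to the opening.} The point $z+\frac s4e_N$ has $\rho\ge1/5$. So \eqref{e:ext} applies to it, and Lemma \ref{l:grad} gives $u\le Cs^\beta$ on all of $\partial B_{s/4}(z)$. For $y\in T\setminus B_{s/4}(z)$ we have $|y-z|\ge y_1/5$. Thus $B_{\omega y_1}(y)$ meets neither $\supp G$ nor $B_\delta(z)$, and $|\nabla u(y)|\le C(\omega y_1)^{\beta-1}$. Integrating along the path in $T$ from a leaf to $\partial B_{s/4}(z)$, and using $\beta<0$, we find
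\[
u(y)\le C_\omega s^\beta\qquad\text{for every leaf }y\ne z .
\]
On the other hand, Lemma \ref{l:wall} with $r=\omega s$ shows that, for large $A$,
\[
u\ge cA\omega s^\beta\ge3C_\omega s^\beta\qquad\text{on }\{\rho=3\omega\}\setminus B_s(z).
\]
We fix such an $A$, which is independent of $J$. Apply \eqref{e:ito} to the exit time from $\{\rho<3\omega\}\setminus\overline B_s(z)$. Since $u\ge0$, the process started at a leaf $y\ne z$ exits through $\partial B_s(z)$ with probability at least $1/2$.

Outside $B_{2\delta}(z)$ we have $|b|\le C_{\omega,A}/s$, so $\psi\ge c_{\omega,A}$ on $\overline B_{2s}(z)\supset Q_z$. It follows that $\psi(y)\ge c_{\omega,A}/2$ at the other leaves. By Harnack's inequality in $B_{3s}(y)$, we get $\psi\ge c_{\omega,A}$ on $Q_y$ for every leaf $y$.

\emph{Step 4: conclusion.} Iterating \eqref{e:gen}, we obtain $\psi\ge c_{\omega,A}2^Js^{N-2-k}$ on the ball attached to the root. By Harnack's inequality along the direction $e_N$ and then along $\partial B_{2R}$, a bound of the same form holds on $\partial B_{2R}$. Since $R/\delta\ge1/s$, Lemma \ref{l:flux} gives $\mi/\mo\ge c_{\omega,A}2^J(R/\delta)^k$. It remains to take $J$ large.
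\end{proof}

\subsection{The superquadratic case: a one-way wall}\label{s:super}

Assume $\gamma>2$, so that $0<\beta<1$. We choose, in this order, large numbers $\Theta$ and $A$, a large integer $J$ and a small $\omega$. The choices of $\Theta$ and $A$ depend only on $N,\gamma,C_H$. Let $z=0$, $\delta=1$ and $R=2^{J+6}$. We define a chamber and a wall,
\[
\mathcal C=\{x_1>0,\ |x|<R/2\},\qquad P=\{4<|x|<R,\ x_1>-|x|/2\}\setminus\overline{\mathcal C},
\]
and we set
\[
\rho(x)=\frac{\dist(x,\mathcal C)}{|x|},\qquad P'=\{x\in P:\dist(x,\partial P)>\omega^2|x|\}.
\]
The chamber communicates with the exterior only through $B_4$. The cost is
\[
G=|x|^{-\gamma'}\zeta_1\big(A^\gamma+(\Theta/\omega)^\gamma\zeta_2\big).
\]
Here $\zeta_1\in C_c^\infty(P;[0,1])$ equals $1$ on $P'$, and $\zeta_2\in C^\infty(P;[0,1])$ equals $1$ for $\rho\le3\omega$ and $0$ for $\rho\ge4\omega$.

\begin{proof}[Proof of Proposition \ref{p:amp} in case {\rm(B)}]
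For $3/2\le|x|\le3R$, Lemma \ref{l:grad} gives
\begin{equation}\label{e:three}
|\nabla u|\le
\begin{cases}
C(\Theta/\omega)|x|^{\beta-1}&\text{everywhere},\\
C(A+\rho^{\beta-1})|x|^{\beta-1}&\text{if }\rho\ge8\omega,\\
C\dist(x,P\cup B_1)^{\beta-1}&\text{if }x\notin\overline P.
\end{cases}
\end{equation}

\emph{Step 1: the value function.} Normalize $u(3e_1)=0$, and let $\mathcal A=\{2\le|x|\le2R\}$. Every $x\in\mathcal A\setminus P$ can be joined to $3e_1$ by a curve in $\mathcal A$ of length $l\le C|x|$, whose point at arc length $t$ has distance at least $c\min\{t,l-t\}$ from $P\cup B_1$. To see this, move away from $P$ to the $x_1$-axis (to its negative half if $x\notin\overline{\mathcal C}$), and follow the axis to $\partial B_3$. Since $\beta>0$, the third bound in \eqref{e:three} is integrable along this curve. Across $P\setminus P'$ the first bound contributes at most $C\Theta\omega|x|^\beta$. Hence
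\begin{equation}\label{e:free}
|u|\le C_0|x|^\beta\quad\text{in }\mathcal A\setminus P',
\end{equation}
with $C_0$ independent of all the parameters. At an interior minimum of $u+C_0|x|^\beta$ in $P'$, equation \eqref{e:hj} would give $g\le C|x|^{-\gamma'}$, which is false for large $A$. Thus
\begin{equation}\label{e:low}
u\ge-C_0|x|^\beta\quad\text{in }\mathcal A .
\end{equation}
If $\rho(x)=2\omega$ and $|x|\ge6$, the ball $B_{\omega|x|/2}(x)$ lies in $P'\cap\{\rho\le3\omega\}$. Lemma \ref{l:wall} applies there with $S=\Theta|x|^{\beta-1}/(2\omega)$, because $\gamma>\gamma'$. It gives $u(x)\ge(c\Theta-2C_0)|x|^\beta$. We fix $\Theta$ so that
\begin{equation}\label{e:ridge}
u\ge C_0|x|^\beta+1\quad\text{on }\{\rho=2\omega,\ |x|\ge6\}.
\end{equation}
Finally, we integrate the first two bounds in \eqref{e:three} along the shortest segment from $x$ to $\overline{\mathcal C}$. This gives
\begin{equation}\label{e:up}
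u\le C|x|^\beta\quad\text{on }\{\rho\le1/A,\ |x|\ge3\},
\end{equation}
with $C$ independent of $A,J,\omega$.

\emph{Step 2: the wall cannot be crossed outwards.} Let $O=\{\rho<2\omega,\ |x|>6\}$, and let $\tau$ be the exit time from $O$, starting at $x\in O\setminus P'$. For small $\eta=\eta_R$, Young's inequality gives $\Lc(u-\eta|x|^2)\le-\eta$ in $O$. By \eqref{e:free} and \eqref{e:low}, it follows that $\E_x\tau\le C_R$.

Set $v=u-C_0|x|^\beta$ and $\theta=\omega^{1-\gamma/2}$. In $O$ we have $\Lc v\le C-G$ and $|\nabla v|\le C/\omega$, so
\[
\Lc e^{\theta v}\le\theta e^{\theta v}\big(C\omega^{-1-\gamma/2}-G\big).
\]
In $O\cap P'$ we have $G\ge c_R\omega^{-\gamma}$. Since $\gamma>2$, the right-hand side is negative there for small $\omega$. In $O\setminus P'$ we have $v\le0$, and the right-hand side is at most $C\omega^{-\gamma}$. By \eqref{e:ridge}, the probability of leaving $O$ through $\{\rho=2\omega\}$ is therefore at most
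\[
\kappa:=e^{-\theta}(1+C_R\omega^{-\gamma}),
\]
which tends to $0$ as $\omega\to0$. Consequently
\begin{equation}\label{e:leak}
1-\psi\le\Phi_0+\kappa\ \text{ in }O\setminus P',\qquad\text{where }\Phi_0:=\max\{1-\psi(x):|x|=6,\ \rho(x)\le2\omega\}.
\end{equation}

\emph{Step 3: the wall can be crossed inwards.} We claim that there is $\mathsf p\in(0,1)$, independent of $J$ and $\omega$, with the following property. If $16\le r\le R/8$ and $X$ starts on $\partial B_r$, then with probability at least $\mathsf p$ it reaches $O\setminus P'$ before leaving $\{r/2<|x|<2r\}$.

If the starting point has $\rho>1/A$, let $X$ follow an arc of $\partial B_r$ to a point with $\rho=1/(2A)$, within distance $r/(8A)$. By \eqref{e:three} this has probability at least $c_A$. So we may start from a point $x$ with $\rho(x)\le1/A$ and $\big||x|-r\big|\le r/10$. If $x\notin P'$, then already $x\in O\setminus P'$. Otherwise let $\tau$ be the exit time from $P'\cap B_{r/8}(x)$. By \eqref{e:ito}, \eqref{e:low} and \eqref{e:up},
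\[
\E_x\tau\le CA^{-\gamma}r^2,\qquad\E_x\int_0^\tau|b|^{\gamma'}dt\le Cr^\beta .
\]
We insert these bounds in
\begin{equation}\label{e:disp}
\E_x|X_\tau-x|\le(\E_x\tau)^{1/\gamma}\Big(\E_x\int_0^\tau|b|^{\gamma'}dt\Big)^{1/\gamma'}+(2N\,\E_x\tau)^{1/2}
\end{equation}
and obtain $\E_x|X_\tau-x|\le Cr/A$. We fix $A$ so that this is at most $r/16$. Then, with probability at least $1/2$, $X_\tau\in\partial P'\cap B_{r/8}(x)$. The only part of $\partial P$ near this ball lies in $\{x_1=0\}$, so such a point belongs to $O\setminus P'$. The claim is proved.

Let $\Phi(r)=\max_{\overline B_r}(1-\psi)=\max_{\partial B_r}(1-\psi)$. The claim and \eqref{e:leak} give
\[
(\Phi(r)-\Phi_0-\kappa)^+\le(1-\mathsf p)(\Phi(2r)-\Phi_0-\kappa)^+ .
\]
After $J$ iterations,
\begin{equation}\label{e:iter}
\Phi(16)\le\Phi_0+\kappa+(1-\mathsf p)^J .
\end{equation}

\emph{Step 4: from the chamber to the target.} Let $|x|=6$ and $\rho(x)\le2\omega$. Let $\tau$ be the exit time from $B_1(x)\cap\{|x_1|<\eta\}$, with $\tau=0$ if $x$ is not in this set. As in Step 3, $\E_x\int_0^\tau|b|^{\gamma'}\le C$. It\^o's formula for $x_1^2$ gives
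\[
2\,\E_x\tau\le\eta^2+C\eta(\E_x\tau)^{1/\gamma}.
\]
Hence, for a small $\eta$ independent of $J$ and $\omega$, \eqref{e:disp} yields $\E_x|X_\tau-x|\le1/2$. With probability at least $1/2$, the point $X_\tau$ thus lies in $B_1(x)\cap\{|x_1|\ge\eta\}$. From there $X$ can follow the radial segment into $B_2$. Indeed, if $\omega\ll\eta$, then \eqref{e:three} bounds the drift near this segment independently of $J$ and $\omega$. So $X$ hits $\overline B_2$ before $\partial B_{16}$ with probability at least $c$, that is, $\Phi_0\le(1-c)\Phi(16)$.

\emph{Step 5: conclusion.} Given $J$, choose $\omega$ so that $\kappa\le(1-\mathsf p)^J$. Step 4 and \eqref{e:iter} give
\[
\max_{\partial B_3}(1-\psi)\le\Phi(16)\le C(1-\mathsf p)^J .
\]
For large $J$ we have $\Phi_0+\kappa\le1/2$, so $\psi\ge\mathsf p/2$ on $\partial B_{R/8}$ by Step 3. Following $\partial B_{2R}$ and then the negative $x_1$-axis, we get $\psi\ge c$ on $\partial B_{2R}$. Define $\sigma_1>0$ by $2^{-\sigma_1}=1-\mathsf p$. Lemma \ref{l:flux} gives $\mi/\mo\ge cR^{N-2+\sigma_1}$, which exceeds $R^k$ for large $J$.
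\end{proof}

\section{Nonexistence of solutions}

We fix $k<k_*$ and the objects given by Proposition \ref{p:amp}. After rescaling, we may assume $R=1$ and $\eps\le1$. Take $z_0\in\Omega$ and a small $r_0\le1$ with $\overline B_{4r_0}(z_0)\subset\Omega$, and set
\[
r_j=r_0\delta^j,\qquad z_{j+1}=z_j+r_jz,\qquad G_j(x)=r_j^{-\gamma'}G\Big(\frac{x-z_j}{r_j}\Big).
\]
Then $B_{4r_{j+1}}(z_{j+1})\subset B_{r_j/8}(z_j)$, and these balls shrink to a point $x_*$. The cost $G_i$ vanishes in $B_{4r_j}(z_j)$ if $i<j$, and it is supported in $B_{r_{j+1}}(z_{j+1})$ if $i>j$. Since $N>\gamma'$, the sum $\sum_j\|G_j\|_1$ is bounded independently of $r_0$. For a density $m$ we write
\[
\mu_j=\delta^{jk}\min_{\partial B_{2r_j}(z_j)}m .
\]
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$.

\subsection{Smooth monotone couplings}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
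Take $k=\gamma'/(q-1)$. For $\mu>0$ to be chosen, let
\[
f(x,m)=\frac m{1+m}+\sum_{j\ge0}G_j(x)\,\chi\big(\delta^{jk}m/\mu\big).
\]
The sum is finite on bounded sets of $m$, so $f$ is smooth. Clearly $f\ge0$ and $\partial_mf>0$. The $G_j$ have disjoint supports. Where the $j$-th term does not vanish, we have $m\ge\mu\delta^{-jk}/2$, and hence $G_j\le C\delta^{-j\gamma'}\le C_\mu m^{q-1}$. Thus \eqref{e:f} holds.

Suppose that $(u,\lambda,m)$ solves \eqref{e:sys} with a coupling $\tilde f$ such that $|\tilde f-f|\le1$. Then $-1\le\tilde f\le2+\sum_jG_j$. By Lemma \ref{l:energy}, $|\lambda|+\|m\|_{q_c}\le C$, independently of $r_0$ and $\mu$. So we can fix $r_0$ such that
\[
r_0^{\gamma'}(2+|\lambda|+K_H)\le\eps,\qquad\int_{B_{2r_0}(z_0)}m\le\frac12 .
\]
Lemma \ref{l:grad} and Harnack's inequality, applied in $\overline\Omega\setminus B_{2r_0}(z_0)$ and in $\overline B_{2r_j}(z_j)\setminus B_{2r_{j+1}}(z_{j+1})$, give
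\[
\mu_0\ge c_0,\qquad\delta^{jk}m\ge c_1\mu_j\ \text{ on }\supp G_j .
\]
The constants $c_0,c_1>0$ do not depend on $j$, on $\mu$ or on the solution. We choose $\mu=c_0c_1$.

Assume $\mu_j\ge c_0$. Then $\chi(\delta^{jk}m/\mu)=1$ on $\supp G_j$. After rescaling by $r_j$ around $z_j$, the function $g=\tilde f(x,m)-\lambda$ therefore satisfies \eqref{e:adm}, and Proposition \ref{p:amp} gives $\mu_{j+1}\ge\mu_j$. By induction, $\sup m\ge c_0\delta^{-jk}$ for every $j$. This is impossible, since $m$ is continuous on $\overline\Omega$.
\end{proof}

\subsection{Unbounded minimizers}

To prescribe the exact rate of blow-up, we also need a cost which does not increase the density.

\begin{lemma}\label{l:damp}
There is $0\le G^-\in C_c^\infty(B_1\setminus\overline B_{1/8})$ with the following property. Let $u$ solve \eqref{e:hj} and let $m>0$ solve $\Delta m+\dive(mb)=0$ in $B_4$. If $g>G^-+K_H$ in $B_4$ and $g\le G^-+1$ outside $B_\delta(z)$, then $\mi\le\mo$.
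\end{lemma}

\begin{proof}
For large $S$, let $G^-=\zeta_0+S^\gamma\zeta_1$, with smooth $\zeta_0,\zeta_1$ taking values in $[0,1]$. The function $\zeta_0\not\equiv0$ is fixed and supported in $\{1/8<|x|<1/5\}$. The function $\zeta_1$ is supported in $\{1/4<|x|<3/4+S^{1-\gamma}\}$ and equals $1$ on $\{1/3\le|x|\le3/4\}$.

Since $g>H(0)$, $u$ has no interior minimum. Normalize $\min_{\partial B_3}u=0$. Lemma \ref{l:grad} gives
\[
|\nabla u|^{\gamma-1}+|b|\le\frac C{S^{1-\gamma}+(|x|-3/4)^+}\qquad\text{for }1/2\le|x|\le3 .
\]
On $Y=\{3/4\le|x|\le2\}$ we deduce that $0\le u\le o(S)$ and, by a Harnack chain, that $m\le S^C\mo$. By Lemma \ref{l:wall}, $u\ge c_2S$ on $\partial B_{1/2}$, and hence in $B_{1/2}$.

Let $\Psi(0)=0$ and $\Psi'(t)=\exp(\theta\min\{t-c_2S,0\})$, where $\theta=c_3S^{\gamma-2}$. By \eqref{e:Lu},
\[
\Lc\Psi(u)\le\Psi'(u)\big(-G^-+\theta|\nabla u|^2\mathbf 1_{\{u<c_2S\}}\big).
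\]
If $c_3$ is small, this is at most $-\zeta_0$ in $B_{3/4}$. On $Y$, the functions $\Psi(u),\Psi'(u),\Psi''(u)$ are bounded by $S^Ce^{-cS^{\gamma-1}}$. We test the equation for $m$ with $\Psi(u)$ times a cutoff between $B_1$ and $B_2$, and find
\[
\int\zeta_0m\le S^Ce^{-cS^{\gamma-1}}\mo .
\]
By Harnack's inequality in $B_{1/5}\setminus B_{2\delta}(z)$, we have $\mi\le C_\delta\int\zeta_0m$, with $C_\delta$ independent of $S$. The lemma follows for large $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:model}]
\emph{Step 1: approximation.} Define $G_j^-$ from $G^-$ as we defined $G_j$ from $G$. For $n\ge1$ and $t\in[0,1]^n$, solve \eqref{e:sys} with the right-hand side
\[
g^{n,t}(x)=\eps_1\big(|x-x_*|^2+r_n^2\big)^{-\gamma'/2}+\sum_{j<n}\big(t_jG_j+(1-t_j)G_j^-\big),\qquad\eps_1=\frac\eps2\Big(\frac\delta2\Big)^{\gamma'} .
\]
These functions are bounded in $L^1$, so Lemma \ref{l:energy} applies uniformly in $n,t,r_0$. After rescaling by $r_j$ around $z_j$, with $j<n$, the first term is at least $6^{-\gamma'}\eps_1$ in $B_4$ and at most $\eps/2$ outside $B_\delta(z)$. We fix $r_0$ so that $r_0^{\gamma'}(|\lambda|+K_H)<6^{-\gamma'}\eps_1$ and $\int_{B_{2r_0}(z_0)}m\le1/2$. Proposition \ref{p:amp}, Lemma \ref{l:damp} and Harnack's inequality then give, for $j<n$,
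\[
\mu_0\asymp1,\qquad\mu_{j+1}\asymp\mu_j,\qquad
\mu_{j+1}\ge\mu_j\ \text{ if }t_j=1,\qquad\mu_{j+1}\le\mu_j\ \text{ if }t_j=0 .
\]
By (i) and Brouwer's theorem, there is $t$ such that $t_j=1-\chi(\mu_j/2)$ for all $j<n$. For this choice the sequence $\mu_j$ cannot decrease when $\mu_j\le1$, and it cannot increase when $\mu_j\ge2$. Hence $\mu_j\asymp1$ for $j\le n$, uniformly in $n$. Call the corresponding cost $g_n$ and the solution $(u_n,\lambda_n,m_n)$. By Harnack's inequality, $m_n\asymp|x-x_*|^{-k}$ outside $B_{2r_n}(z_n)$.

\emph{Step 2: passage to the limit.} By Lemma \ref{l:grad} and elliptic estimates, along a subsequence $\lambda_n\to\lambda$ and $(g_n,\nabla u_n,m_n)\to(g,\nabla u,m)$, locally uniformly in $\overline\Omega\setminus\{x_*\}$. We have
\[
g\asymp|x-x_*|^{-\gamma'},\qquad g_n\le Cg,\qquad m\asymp|x-x_*|^{-k}.
\]
By Lemma \ref{l:energy}, $m_nb_n$ is bounded in $L^{p_c}$. By the $W^{1,p}$ estimate for the Neumann problem, so is $\nabla m_n$. Hence $(m,-mb)\in\mathcal K$. We set
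\[
a=g/m^{q-1}\asymp|x-x_*|^\vartheta .
\]

Let $(\tilde m,\tilde w)\in\mathcal K$ have finite energy. We multiply the equation for $u_n$ by $\tilde m$, and use the constraint and the definition of $L$. This gives
\[
\lambda_n\le\int_\Omega\tilde mL(-\tilde w/\tilde m)+g_n\tilde m ,
\]
with equality for the pair $(m_n,-m_nb_n)$. By Fatou's lemma, $\int mL(b)+gm\le\lambda$. In particular $\int am^q<\infty$, and so $g\tilde m=am^{q-1}\tilde m\in L^1$. By dominated convergence, $\lambda\le\int\tilde mL(-\tilde w/\tilde m)+g\tilde m$. Therefore
\[
\mathcal E(\tilde m,\tilde w)-\mathcal E(m,-mb)\ge\int_\Omega a\Big(\frac{\tilde m^q}q-\frac{m^q}q-m^{q-1}(\tilde m-m)\Big)\ge0,
\]
and the last integral vanishes only if $\tilde m=m$.

Finally, let $\Omega$ be smooth and $H=|p|^\gamma$, with $\gamma$ an even integer. Then $H$ is smooth and invariant under rescaling. Schauder estimates at each scale give $|\nabla^jm|\le C_j|x-x_*|^{-k-j}$, while $|\nabla^jg|\le C_j|x-x_*|^{-\gamma'-j}$ by construction. Thus $|\nabla^ja|\le C_j|x-x_*|^{\vartheta-j}$, and $a\in C^j(\overline\Omega)$ for $j<\vartheta$.
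\end{proof}

\begin{thebibliography}{99}

\bibitem{CLLP}
P.~Cardaliaguet, J.-M. Lasry, P.-L. Lions, and A.~Porretta.
Long time average of mean field games.
\emph{Netw. Heterog. Media}, 7(2):279--301, 2012.

\bibitem{C16}
M.~Cirant.
Stationary focusing mean-field games.
\emph{Comm. Partial Differential Equations}, 41(8):1324--1346, 2016.

\bibitem{CCV}
M.~Cirant, A.~Cosenza, and G.~Verzini.
Ergodic Mean Field Games: existence of local minimizers up to the Sobolev critical case.
arXiv:2301.11692, 2023.

\bibitem{CG}
M.~Cirant and A.~Goffi.
On the problem of maximal $L^q$-regularity for viscous Hamilton-Jacobi equations.
\emph{Arch. Ration. Mech. Anal.}, 240(3):1521--1534, 2021.

\bibitem{CV}
M.~Cirant and G.~Verzini.
Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms.
\emph{Adv. Math.}, 409:108700, 2022.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
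\emph{Elliptic partial differential equations of second order}.
Springer, Berlin, 2001.

\bibitem{Goffi}
A.~Goffi.
Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and Mean Field Games.
arXiv:2603.09515, 2026.

\bibitem{GP}
A.~Goffi and F.~Pediconi.
Sobolev regularity for nonlinear Poisson equations with Neumann boundary conditions on Riemannian manifolds.
arXiv:2110.15450, 2021.

\bibitem{HMC}
M.~Huang, R.~P. Malham\'e, and P.~E. Caines.
Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle.
\emph{Commun. Inf. Syst.}, 6(3):221--251, 2006.

\bibitem{Kong}
F.~Kong.
Endpoint maximal regularity for superquadratic Hamilton-Jacobi equations and applications to ergodic mean-field games systems.
arXiv:2608.25066, 2026.

\bibitem{LL89}
J.-M. Lasry and P.-L. Lions.
Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem.
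\emph{Math. Ann.}, 283(4):583--630, 1989.

\bibitem{LL07}
J.-M. Lasry and P.-L. Lions.
Mean field games.
\emph{Jpn. J. Math.}, 2(1):229--260, 2007.

\bibitem{Lions}
P.-L. Lions.
Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre.
\emph{J. Analyse Math.}, 45:234--254, 1985.

\bibitem{MS}
A.~R. M\'esz\'aros and F.~J. Silva.
On the variational formulation of some stationary second-order mean field games systems.
\emph{SIAM J. Math. Anal.}, 50(1):1255--1277, 2018.

\bibitem{PV}
E.~A. Pimentel and V.~Voskanyan.
Regularity for second-order stationary mean-field games.
\emph{Indiana Univ. Math. J.}, 66(1):1--22, 2017.

\bibitem{PQS}
P.~Pol\'a\v cik, P.~Quittner, and P.~Souplet.
Singularity and decay estimates in superlinear problems via Liouville-type theorems. I. Elliptic equations and systems.
\emph{Duke Math. J.}, 139(3):555--579, 2007.

\bibitem{RT}
J.~Rauch and M.~Taylor.
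Potential and scattering theory on wildly perturbed domains.
\emph{J. Funct. Anal.}, 18:27--59, 1975.

\bibitem{W}
K.-O. Widman.
H\"older continuity of solutions of elliptic systems.
\emph{Manuscripta Math.}, 5:299--308, 1971.

\end{thebibliography}

\end{document}
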